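\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}

\title{Recurrence and frequencies in almost every\\ smooth sequence over the alphabet $\{1,2\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We study the classical conjectures on the Oldenburger--Kolakoski sequence for a smooth sequence whose column sequence is drawn at random. Over $\{1,2\}$, and over every other two-letter alphabet, we prove that almost every smooth sequence is recurrent. We then prove that Dekking's conjecture on the number of smooth words implies Keane's conjecture for almost every smooth sequence: either the number of smooth words grows faster than conjectured, or both letters almost surely have frequency $1/2$. Over $\{1,2\}$, we also reduce the uncertainty on the growth exponent from $2.3\cdot10^{-4}$ to $2\cdot 10^{-8}$. Finally, over alphabets of mixed parity, either almost every smooth sequence contains all smooth words, or mirror invariance fails with probability at least $1/2$.
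\end{abstract}

\section{Introduction}

The \textbf{Oldenburger--Kolakoski sequence} \cite{Old39,Kol65}
\[
 \KK = 1\,22\,11\,2\,1\,22\,1\,22\,11\,2\,11\,22\dots
\]
lists the lengths of its own runs. Three questions about it have been open for decades.
\begin{itemize}
 \item \textbf{Recurrence} \cite{Kim79}: does each factor of $\KK$ occur infinitely often?
 \item \textbf{Mirror invariance} \cite{Kim79,Dek81}: is the set of factors of $\KK$ stable under the exchange of the two letters?
 \item \textbf{Keane's conjecture} \cite{Kea91}: does each letter have frequency $1/2$?
\end{itemize}

These questions make sense for a whole family of sequences. Fix an alphabet $\Sigma=\{\alpha,\beta\}$ of integers $1\le\alpha<\beta$, and let $\Delta x$ be the sequence of run lengths of $x$. A sequence $x\in\Sigma^\NN$ is \emph{smooth} if all its derivatives $\Delta^n x$ belong to $\Sigma^\NN$. The \emph{column map}
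\[
 \Phi(x):=\bigl((\Delta^n x)_0\bigr)_{n\ge0}
\]
is a bijection from the set of smooth sequences onto $\Sigma^\NN$ (see \cite{BJP08}). Smooth sequences therefore carry a natural probability measure $\PP$, under which the letters of $\Phi(x)$ are independent and uniform. The words ``almost every'' refer to this measure.

We write $\LL(x)$ for the set of factors of $x$, and $\LL$ for the set of factors of all smooth sequences. By \cite{CH1}, $\LL$ is the set of \emph{smooth words} (or $C^\infty$-words). Let $p(N)$ be the number of words of length $N$ in $\LL$. A fourth question, raised by Dekking \cite{Dek81} for $\{1,2\}$ and by Sing for other alphabets (see \cite{Sin11,CH1}), is the \textbf{complexity conjecture}
\begin{equation}\label{eq:conj}
 p(N)\asymp N^\rho,\qquad\text{where }\ \rho:=\frac{\log(\alpha+\beta)}{\log\lambda},\quad \lambda:=\frac{\alpha+\beta}{2}.
\end{equation}
Cassaigne and Henry \cite{CH1} proved the lower bound. Over $\{1,2\}$ they also obtained $p(N)=O(N^{\rho+0.00023})$, from the frequency bounds computed in \cite{Nil12,Rao12} by the method of Chv\'atal \cite{Chv93}.

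What is known about smooth sequences depends on the parities of the letters.
\begin{enumerate}
 \item \textbf{Equal parity.} All smooth sequences are recurrent \cite{BJP08}. Over $\{1,3\}$, Jamet, Marcovici, Poirier and de la Rue \cite{JMPR} sort them according to the types of their derivatives. They obtain a substitutive structure and deduce that all patterns have frequencies. Cassaigne and Henry \cite{CH2} give $S$-adic representations over all even and odd alphabets.
 \item \textbf{Mixed parity.} This case contains $\{1,2\}$, and no such structure is known. Over $\{1,2\}$, F\'edou and Fici \cite{FF12} showed that each smooth word occurs twice in some longer smooth word, and Mitchell, Walton and Whittaker \cite{MWW1} showed that the subshift of bi-infinite smooth sequences is chain mixing. The same authors \cite{MWW2} recently found, over $\{1,8n\}$, morphic smooth sequences whose letter frequencies differ from $1/2$. They also proved topological transitivity over $\{1,8n\}$ for odd $n$.
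\end{enumerate}
The examples of \cite{MWW2} show that, in mixed parity, the expected properties can fail for individual smooth sequences. This leads us to ask whether they hold for almost all of them. Our first result answers the question of recurrence.

\begin{theorem}\label{thm:rec}
Over any two-letter alphabet, and in particular over $\{1,2\}$, almost every smooth sequence $x$ is recurrent. Moreover, if $\tilde x$ is the smooth sequence whose column is $\Phi(x)$ with the two letters exchanged, then almost surely the factors of $\tilde x$ are the reversals of the factors of $x$.
\end{theorem}

It has been known since Weakley \cite{Wea89} that information on letter frequencies gives information on $p(N)$. Our second result goes in the opposite direction.

\begin{theorem}\label{thm:freq}
Over any two-letter alphabet, at least one of the following statements holds.
\begin{enumerate}
 \item[(a)] $p(N)/N^\rho\to\infty$ as $N\to\infty$.
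 \item[(b)] In almost every smooth sequence, the frequency of each letter exists and equals $1/2$.
\end{enumerate}
Thus the complexity conjecture \eqref{eq:conj}, even along a subsequence of lengths, implies Keane's conjecture for almost every smooth sequence.
\end{theorem}

The symmetry used in the proof also gives $p(N)=O(N^{\rho+2\cdot10^{-8}})$ over $\{1,2\}$ (Proposition~\ref{prop:exponent}).

Dekking \cite{Dek81} proved that $\KK$ is mirror invariant if and only if it contains all smooth words. For a random smooth sequence, this takes the form of a gap.

\begin{theorem}\label{thm:mirror}
If $\alpha+\beta$ is odd, exactly one of the following statements holds.
\begin{enumerate}
 \item[(I)] Almost every smooth sequence contains all smooth words.
 \item[(II)] $\LL(x)$ is mirror invariant with probability at most $1/2$, and $\PP(\LL(x)=\Lambda)=0$ for every language $\Lambda$.
\end{enumerate}
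\end{theorem}

These results stop short of the classical conjectures in two ways. They do not decide any of the three questions for the particular sequence $\KK$. And we cannot tell which alternative holds in Theorems~\ref{thm:freq} and~\ref{thm:mirror} over any alphabet of mixed parity, so that Keane's conjecture for almost every smooth sequence remains conditional.

In \cite{JMPR}, the parities of the positions of the runs are rigid, and this is what defines the types. In mixed parity we use instead the fact that reading a word permutes the possible parities, and so preserves their uniform distribution (Section~\ref{sec:tools}). Combined with monotonicity, this gives recurrence (Section~\ref{sec:rec}). Combined with a martingale, it gives Theorem~\ref{thm:freq} (Section~\ref{sec:freq}). Mirror invariance is treated in Section~\ref{sec:mirror}.

\section{Objects and tools}\label{sec:tools}

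\subsection{Integration}

For $c\in\Sigma$, let $\bar c$ be the other letter. For a word $w=w_0\dots w_{\ell-1}$, we denote by $\bar w$ its mirror image $\bar w_0\dots\bar w_{\ell-1}$, by $\overleftarrow w$ its reversal, by $|w|_c$ its number of letters $c$, and by $\sigma(w)$ the sum of its letters. The \emph{integrals} of a finite or infinite word $w$ are
\[
 I_c(w):=c^{w_0}\,\bar c^{\,w_1}\,c^{w_2}\,\bar c^{\,w_3}\cdots\qquad(c\in\Sigma).
\]
They are mirror images of each other, and $|I_c(w)|=\sigma(w)$. For $s=s_0\dots s_{n-1}\in\Sigma^n$ we set $I_s:=I_{s_0}\circ\dots\circ I_{s_{n-1}}$. If $x$ is smooth with column $s$, and $s|_n:=s_0\dots s_{n-1}$, then
\begin{equation}\label{eq:desub}
 x=I_{s|_n}(\Delta^nx).
\end{equation}
The column of $\Delta^nx$ is $s_ns_{n+1}\dots$, so $\Delta$ acts on $\PP$ as a Bernoulli shift.

The next lemma describes the automaton behind the graphs of Chv\'atal \cite{Chv93}. Its orbits were studied by Shen \cite{Shen1}. Averaging over its states is also the idea behind Dekking's measure \cite{Dek97} and behind the random model of \cite{Shen2}.

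\begin{lemma}\label{lem:phase}
For every nonempty word $w$ and every $n$, there is a permutation $s\mapsto s\cdot w$ of $\Sigma^n$ such that, for all words $w'$,
\[
 I_s(ww')=I_s(w)\,I_{s\cdot w}(w')\qquad\text{and}\qquad
 \overleftarrow{I_s(w)}=I_{\overline{s\cdot w}}\bigl(\overleftarrow w\bigr).
\]
\end{lemma}

\begin{proof}
Let $(s\cdot w)_j$ be $s_j$ if $I_{s_{j+1}\dots s_{n-1}}(w)$ has even length, and $\bar s_j$ otherwise. Whether the letter $s_j$ is changed depends only on the letters to its right, so this map is a permutation. Both formulas are immediate for $n=1$, and follow by induction on $n$.
\end{proof}

We set $s\cdot w:=s$ when $w$ is empty. A \emph{block} is a word of the form $I_s(c)$ with $c\in\Sigma$. By Lemma~\ref{lem:phase}, $I_s(w)$ is the concatenation of the $|w|$ blocks $I_{s\cdot(w_0\dots w_{i-1})}(w_i)$, which we call \emph{its blocks}. The following consequence is used throughout.
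\begin{quote}
$(\ast)$ If $w=vdv'$ and $s$ is uniform in $\Sigma^n$, then the factor $I_{s\cdot v}(d)$ of $I_s(w)$ has the same distribution as $I_s(d)$.
\end{quote}

\subsection{The language of smooth words}

\begin{lemma}\label{lem:lang}
\begin{enumerate}
 \item[(i)] If $|w|\ge2$ and $s\in\Sigma^n$, then $|I_s(w)|\ge\lfloor n/2\rfloor$.
 \item[(ii)] $\LL$ is the set of factors of blocks.
 \item[(iii)] $\LL$ is stable under $I_\alpha$ and $I_\beta$, and each word of $\LL$ can be extended to the left in $\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integration never shortens a word. If $|w|\ge2$, then $I_c(w)$ contains the letter $\beta\ge2$, so a second integration increases the length.

(ii) Suppose that $w$ occurs in a block, say $I_r(c)=vwv'$, and let $s\in\Sigma^n$. Choose $t$ with $t\cdot v=s$. Then $I_s(w)$ occurs in the block $I_{tr}(c)$. So the set of factors of blocks is stable under integration. It contains all words of length $2$, because $cc$ occurs in $I_c(\beta)$ and $c\bar c$ occurs in $I_cI_c(\beta)$. By (i) and \eqref{eq:desub}, it contains $\LL$. Conversely, $I_s(c)$ is a prefix of every smooth sequence whose column begins with $sc$.

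(iii) Stability has just been proved. Since $cc\in\LL$, every block $I_s(c)$ occurs in $\LL$ preceded by another block.
\end{proof}

\section{Recurrence}\label{sec:rec}

Containing a given word is a property that a block passes on to every larger block. We show that this monotonicity forces neighbouring blocks to contain the same words, with a summable probability of exception.

\begin{proposition}\label{prop:summable}
Let $u$ be a word and let $w\in\LL$ be nonempty. Let $D_n(u,w)$ be the set of $s\in\Sigma^n$ such that $u$ occurs in $I_s(w)$ but is missing from at least one of its blocks. Then
\[
 \sum_{n\ge0}2^{-n}\,|D_n(u,w)|<\infty .
\]
\end{proposition}

\begin{proof}
For a nonempty word $v$, let $a_n(v)$ be the probability that $u$ occurs in $I_s(v)$ when $s$ is uniform in $\Sigma^n$. Let $m_n$ and $M_n$ be the smaller and the larger of $a_n(\alpha)$ and $a_n(\beta)$. By $(\ast)$, we have $a_n(v)\ge a_n(d)$ whenever $d$ is a factor of $v$. In particular $a_n(v)\ge m_n$. Again by $(\ast)$,
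\begin{equation}\label{eq:Dn}
 2^{-n}|D_n(u,w)|\le\sum_{i<|w|}\bigl(a_n(w)-a_n(w_i)\bigr)\le|w|\,\bigl(a_n(w)-m_n\bigr).
\end{equation}
Conditioning on the last $k$ letters of $s\in\Sigma^{n+k}$ gives, for $c\in\Sigma$,
\begin{equation}\label{eq:cond}
 a_{n+k}(c)=2^{-k}\sum_{r\in\Sigma^k}a_n\bigl(I_r(c)\bigr).
\end{equation}
For $k=1$, the words $I_r(c)$ are $\alpha^c$ and $\beta^c$, so $m_{n+1}\ge(m_n+M_n)/2$. Hence $(m_n)$ is nondecreasing, and $M_n\le2m_{n+1}-m_n$.

By Lemma~\ref{lem:lang}, $w$ is a factor of some $I_r(c)$, with $r\in\Sigma^k$ say. The corresponding term of \eqref{eq:cond} is at least $a_n(w)$, and all the other terms are at least $m_n$. Therefore
\[
 a_n(w)-m_n\le2^k\,(M_{n+k}-m_n)\le2^{k+1}\,(m_{n+k+1}-m_n).
\]
The right-hand side telescopes, and its sum over $n$ is at most $2^{k+1}(k+1)$. We conclude with \eqref{eq:Dn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
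Let $s=\Phi(x)$. By Proposition~\ref{prop:summable} and the Borel--Cantelli lemma, the following holds almost surely: for every word $u$ and every nonempty $w\in\LL$, we have $s|_n\notin D_n(u,w)$ for all large $n$.

Fix such an $x$, a factor $u$ of $x$ and an integer $K\ge2$. Let $w^n$ be the prefix of length $K$ of $\Delta^nx$. By \eqref{eq:desub} and Lemma~\ref{lem:lang}(i), $u$ occurs in the prefix $I_{s|_n}(w^n)$ of $x$ for all large $n$. The words $w^n$ belong to the finite set $\LL\cap\Sigma^K$. So for all large $n$, $u$ occurs in each of the $K$ blocks of this prefix. As $K$ is arbitrary, $x$ is recurrent.

We have also shown that, almost surely, each factor of $x$ occurs in the first block $B_n:=I_{s|_n}(s_n)$ for all large $n$. Since $\tilde x$ also has distribution $\PP$, the same is true of $\tilde x$ and $\tilde B_n:=I_{\overline{s|_n}}(\bar s_n)$. Define $t\in\Sigma^n$ by $t\cdot\bar s_n=s|_n$. Given $s_n$, the word $t$ is uniform in $\Sigma^n$. By Lemma~\ref{lem:phase}, the two blocks of $I_t(\bar s_ns_n)$ are the reversal of $\tilde B_n$, and $B_n$. Apply Proposition~\ref{prop:summable} with $w=\alpha\beta$ and $w=\beta\alpha$. Almost surely, for every $u$ and all large $n$, $u$ occurs in $B_n$ if and only if $\overleftarrow u$ occurs in $\tilde B_n$. This proves the second assertion.
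\end{proof}

Over $\{1,3\}$, the relation between $x$ and $\tilde x$ was observed in \cite{JMPR}, where it comes from the equality of their sequences of types.

\section{Frequencies and complexity}\label{sec:freq}

\subsection{The martingale of lengths}

The \emph{bias} of a nonempty word $w$ is
\[
 b(w):=\frac{\sigma(w)}{\lambda|w|}-1=b_0\,\frac{|w|_\beta-|w|_\alpha}{|w|},
 \qquad b_0:=\frac{\beta-\alpha}{\beta+\alpha}<1 .
\]
We have $b(\bar w)=-b(w)$. The bias of a concatenation is the average of the biases of the parts, weighted by their lengths. A sequence has letter frequencies $1/2$ if and only if the bias of its prefixes tends to $0$.

Let $\xi_1,\xi_2,\dots$ be independent uniform letters, and $\FF_k:=\sigma(\xi_1,\dots,\xi_k)$ the associated $\sigma$-algebras. For a nonempty word $w$, smooth or not, set
\[
 w^{(0)}:=w,\qquad w^{(k)}:=I_{\xi_k}\bigl(w^{(k-1)}\bigr),\qquad
 Z_k(w):=\frac{\sigma(w^{(k)})}{\lambda^k\,\sigma(w)} .
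\]
Then $w^{(k)}$ is distributed as $I_s(w)$ with $s$ uniform in $\Sigma^k$. For $k\ge1$,
\begin{equation}\label{eq:Z}
 |w^{(k)}|=\lambda^{k-1}\sigma(w)\,Z_{k-1}(w),\qquad
 Z_k(w)=Z_{k-1}(w)\bigl(1+b(w^{(k)})\bigr).
\end{equation}
Changing $\xi_k$ replaces $w^{(k)}$ by its mirror image. So, given $\FF_{k-1}$, the bias $b(w^{(k)})$ takes two opposite values with equal probabilities. It follows that $(Z_k(w))$ is a positive martingale of mean $1$. We denote its limit by $Z_\infty(w)$.

If $w=vdv'$, the part of $w^{(k)}$ that comes from $d$ is obtained by integrating $d$ with the letters $\xi_j$, each of them exchanged when $|v^{(j-1)}|$ is odd. This parity is $\FF_{j-1}$-measurable, so the modified letters are still independent and uniform. The descendants of $d$ thus form a copy of the process $(d^{(k)})$, and we use the same notation for them. With this convention,
\begin{equation}\label{eq:add}
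 Z_k(w)=\sum_{i<|w|}\frac{w_i}{\sigma(w)}\,Z_k(w_i)\qquad(0\le k\le\infty).
\end{equation}

The following argument is adapted from the theory of multiplicative cascades \cite{KP76}.

\begin{lemma}\label{lem:gamma}
There is $\gamma\in\{0,1\}$ such that $\EE Z_\infty(w)=\gamma$ for every nonempty word $w$.
\end{lemma}

\begin{proof}
Let $g(w):=\EE Z_\infty(w)$. By \eqref{eq:add}, $g(w)$ is an average of the numbers $g(w_i)$. By the Markov property,
\begin{equation}\label{eq:markov}
 \EE\bigl[Z_\infty(w)\mid\FF_k\bigr]=Z_k(w)\,g(w^{(k)}).
\end{equation}
For a letter $c$, the word $c^{(1)}$ consists of $c$ letters $\xi_1$, and $Z_1(c)=\xi_1/\lambda$. Hence
\[
 g(c)=\frac{\alpha g(\alpha)+\beta g(\beta)}{\alpha+\beta},
\]
which does not depend on $c$. So $g$ is a constant $\gamma$. Letting $k\to\infty$ in \eqref{eq:markov} gives $Z_\infty(w)=\gamma Z_\infty(w)$, and therefore $\gamma=\gamma^2$.
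\end{proof}

We prove Theorem~\ref{thm:freq} by showing that $\gamma=0$ implies (a) and that $\gamma=1$ implies (b).

\subsection{The degenerate case}

\begin{proposition}\label{prop:degenerate}
If $\gamma=0$, then $p(N)/N^\rho\to\infty$.
\end{proposition}

\begin{proof}
A word $v$ is \emph{left special} if $\alpha v$ and $\beta v$ both belong to $\LL$. By Lemma~\ref{lem:lang}(iii), the number of left special words of length $N$ is $p(N+1)-p(N)$. For finite words $r$, define $v_r$ as follows: $v_r$ is empty when $r$ is empty, and
\[
 v_{cr}:=c^\alpha\,I_{\bar c}(v_r)\qquad(c\in\Sigma).
\]
By induction, $|v_r|\ge|r|$, and $v_r$ is a prefix of $v_{rt}$ for every $t$.

\paragraph{The words $v_r$ are left special.}
Assume this for $v_r$, and choose a letter $z$ with $z\alpha v_r\in\LL$. Then $I_{\bar c}(z\alpha v_r)$ ends with $\bar c\,v_{cr}$, and $I_c(\beta v_r)$ ends with $c\,v_{cr}$. Both words belong to $\LL$.

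\paragraph{They are distinct.}
Say that two words of $\LL$ \emph{split} if they can be written $g\alpha h$ and $g\beta h'$, in some order, with $|h|,|h'|>\beta$. Their images under $v\mapsto c^\alpha I_{\bar c}(v)$ then have the form
\[
 G\,y^\alpha I_{\bar y}(h)\qquad\text{and}\qquad G\,y^\beta I_{\bar y}(h')
\]
for some word $G$ and some letter $y$. They first differ just after $Gy^\alpha$. The words $h$ and $h'$ contain the letter $\beta$, because runs have length at most $\beta$. So the position of this difference is followed by at least $\sigma(h)-1\ge|h|$ letters in the first image, and at least $\sigma(h')\ge|h'|$ letters in the second. Hence the images split too.

Now let $r\ne r'$ belong to $\Sigma^n$, and let $t,t'\in\Sigma^{\beta+1}$. If $r$ and $r'$ begin with different letters, then $v_{rt}$ and $v_{r't'}$ split, with $g$ empty. By induction on the length of the common prefix of $r$ and $r'$, they split in all cases.

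Each $v_r$ of length at most $N$ extends to the right to a left special word of length $N$. So, if $m>\beta+1$ and $r$ is uniform in $\Sigma^m$,
\begin{equation}\label{eq:special}
 p(N+1)-p(N)\ \ge\ 2^{m-\beta-1}\,\PP\bigl(|v_r|\le N\bigr).
\end{equation}

\paragraph{They are short.}
Unfolding the definition, $v_r$ is a concatenation of $m$ words. For $0\le j<m$, the $j$-th one is obtained by integrating $j$ times the word $r_j^\alpha=I_{r_j}(\alpha)$. The letter used for the integration of index $i<j$ is $r_i$ or $\bar r_i$, according to a parity that depends only on $r_{i+1},\dots,r_j$. This word is therefore distributed as $\alpha^{(j+1)}$, and its length is distributed as $\alpha\lambda^jZ_j(\alpha)$.

Fix $J$. The words of index $j<m-J$ contribute at most $\alpha\lambda^{-J}/(\lambda-1)$ to the expectation of $\lambda^{-m}|v_r|$. Since $Z_j(\alpha)\to0$ almost surely, the contribution of the last $J$ words tends to $0$ in probability as $m\to\infty$. Hence $\lambda^{-m}|v_r|\to0$ in probability.

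Let $\delta>0$. For large $N$, choose $m$ with $\delta\lambda^m\le N<\delta\lambda^{m+1}$. The probability in \eqref{eq:special} is then at least $1/2$. As $\lambda^{\rho-1}=2$, we get
\[
 p(N+1)-p(N)\ge2^{-\beta-3}\,(N/\delta)^{\rho-1}.
\]
We sum over $N$ and let $\delta$ tend to $0$.
\end{proof}

\subsection{The nondegenerate case}

In this subsection we assume that $\gamma=1$. We first need estimates that are uniform in the initial word.

\begin{lemma}\label{lem:uniform}
There are constants $C,\kappa>0$ and a function $\eta\le1$ tending to $0$ at infinity such that, for all nonempty words $w$ and all $T\ge1$:
\begin{enumerate}
 \item[(i)] $\PP\bigl(\sup_kZ_k(w)>T\bigr)\le\eta(T)/T$;
 \item[(ii)] $\PP\bigl(\inf_kZ_k(w)<1/T\bigr)\le C\,T^{-\kappa}$;
 \item[(iii)] $\sum_{k\ge1}\EE\,b(w^{(k)})^2\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:add}, the variables $Z_\infty(w)$ are convex combinations of copies of two integrable variables. They therefore form a uniformly integrable family. By \eqref{eq:markov}, $Z_k(w)=\EE[Z_\infty(w)\mid\FF_k]$.

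(i) Let $A$ be the event in question. Doob's inequality gives $T\,\PP(A)\le\EE[Z_\infty(w)\mathbf 1_A]$. In particular $\PP(A)\le1/T$, and uniform integrability provides $\eta$.

(ii) Since the family is uniformly integrable with mean $1$, there is $\delta\in(0,1/4]$ such that $\PP(Z_\infty(w)\ge1/2)\ge4\delta$ for all $w$. Let $\tau$ be the first time at which $Z_k(w)<\delta$. Markov's inequality, applied conditionally on $\FF_\tau$, gives
\[
 \PP\bigl(\tau<\infty,\ Z_\infty(w)\ge1/2\bigr)\le2\delta .
\]
Hence $\PP(\tau<\infty)\le1-2\delta$. When $\tau$ is finite, \eqref{eq:Z} gives $Z_\tau(w)\ge\delta':=(1-b_0)\delta$. Restarting from the word $w^{(\tau)}$, we obtain by induction on $j$ that, for all $w$,
\[
 \PP\bigl(\inf_kZ_k(w)<(\delta')^{j}\bigr)\le(1-2\delta)^j .
\]

(iii) By \eqref{eq:Z} and the symmetry of the bias,
\[
 -\EE\log Z_n(w)=-\frac12\sum_{k=1}^n\EE\log\bigl(1-b(w^{(k)})^2\bigr)\ge\frac12\sum_{k=1}^n\EE\,b(w^{(k)})^2 .
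\]
By (ii), the left-hand side is bounded independently of $n$ and $w$.
\end{proof}

Part (iii) controls the prefixes of $x$ that end at the boundary of a large block. To control all prefixes, we must take into account that neighbouring blocks may have very different lengths. We do this by restarting the process whenever the lengths become too uneven.

Fix $\varepsilon\in(0,1)$. If $u$ is a nonempty prefix of $w$, we say that the pair $(u,w)$ is \emph{unbalanced} if some prefix $v$ of $w$ with $|v|\ge|u|$ satisfies $|b(v)|>\varepsilon$. We say that $(u,w)$ is an \emph{$M$-frame} if $M\le|u|\le|w|\le2|u|$.

\begin{proposition}\label{prop:frames}
There is an integer $M\ge2$ such that, for every $M$-frame $(u,w)$,
\[
 \sum_{k\ge0}\PP\bigl((u^{(k)},w^{(k)})\text{ is unbalanced}\bigr)<\infty .
\]
\end{proposition}

\begin{proof}
Let $T\ge1$ and $M\ge2$ be parameters, to be chosen later. Set
\[
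 R:=2\beta T^2,\qquad J:=\lceil\log_2(\beta R)\rceil,\qquad T':=\frac{\varepsilon M}{4\beta T}.
\]
Let $S_K$ be the supremum, over all $M$-frames, of the sum in the statement restricted to $k\le K$. Clearly $S_K\le K+1$. We shall bound $S_K$ independently of $K$.

Let $(u,w)$ be an $M$-frame. Write $w=ud_1\cdots d_m$, with $m\le M$ and $1\le|d_i|\le2|u|/M$, and put $u_i:=ud_1\cdots d_i$ for $0\le i\le m$. Let $\tau$ be the first time $k\ge1$ at which
\[
 |w^{(k)}|>R\,|u^{(k)}|\qquad\text{or}\qquad|d_i^{(k)}|>\frac\varepsilon2\,|u^{(k)}|\ \text{ for some }i .
\]

\paragraph{Before $\tau$.}
Let $1\le k<\tau$, and let $v$ be a prefix of $w^{(k)}$ with $|v|\ge|u^{(k)}|$. Then $v$ consists of some $u_i^{(k)}$ followed by at most $\frac\varepsilon2|u^{(k)}|$ letters, so $|b(v)|\le|b(u_i^{(k)})|+\varepsilon/2$. If the pair is unbalanced at time $k$, then $|b(u_i^{(k)})|>\varepsilon/2$ for some $i$. By Lemma~\ref{lem:uniform}(iii), the expected number of unbalanced times $k<\tau$, including $k=0$, is at most
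\[
 A:=1+4(M+1)C/\varepsilon^2 .
\]

\paragraph{After $\tau$.}
If $\tau$ is finite, then
\[
 |w^{(\tau)}|\le\beta\,|w^{(\tau-1)}|\le\beta R\,|u^{(\tau-1)}|\le\beta R\,|u^{(\tau)}| .
\]
Consider the prefixes of $w^{(\tau)}$ of lengths $\min\bigl(2^j|u^{(\tau)}|,\,|w^{(\tau)}|\bigr)$, for $0\le j\le J$. Consecutive ones form $J$ pairs, and these are $M$-frames because $|u^{(\tau)}|\ge|u|$. If $(u^{(k)},w^{(k)})$ is unbalanced for some $k\ge\tau$, then so is the descendant at time $k$ of one of these frames. By the strong Markov property, the expected number of unbalanced times $k\le K$ is therefore at most
\begin{equation}\label{eq:restart}
 A+J\,\PP(\tau<\infty)\,S_K .
\end{equation}

\paragraph{The probability of a restart.}
Suppose that, for all $k$ and $i$,
\[
 Z_k(u)\ge1/T,\qquad Z_k(w)\le T,\qquad Z_k(d_i)\le T'.
\]
Then \eqref{eq:Z} gives, for all $k\ge1$,
\[
 \frac{|w^{(k)}|}{|u^{(k)}|}\le T^2\,\frac{\sigma(w)}{\sigma(u)}\le R,\qquad
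 \frac{|d_i^{(k)}|}{|u^{(k)}|}\le TT'\,\frac{2\beta}{M}=\frac\varepsilon2 ,
\]
so that $\tau=\infty$. If $T'\ge1$, Lemma~\ref{lem:uniform} thus yields
\[
 \PP(\tau<\infty)\le CT^{-\kappa}+\frac1T+M\,\frac{\eta(T')}{T'}
 =CT^{-\kappa}+\frac1T+\frac{4\beta T}{\varepsilon}\,\eta(T').
\]
Since $J$ grows like $\log T$, we can choose $T$ so that $J(CT^{-\kappa}+1/T)\le1/4$. We then choose $M$ so large that $T'\ge1$ and the last term is at most $1/(4J)$. Taking the supremum over frames in \eqref{eq:restart} gives $S_K\le A+S_K/2$, that is, $S_K\le2A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
If $\gamma=0$, then (a) holds by Proposition~\ref{prop:degenerate}. Assume that $\gamma=1$. Fix $\varepsilon\in(0,1)$, and take $M$ as in Proposition~\ref{prop:frames}. For a smooth sequence $x$ with column $s$, let $u^n$ and $w^n$ be the prefixes of $\Delta^nx$ of lengths $M$ and $\beta M$. Set
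\[
 U_n:=I_{s|_n}(u^n),\qquad W_n:=I_{s|_n}(w^n).
\]
These are prefixes of $x$. The pair $(u^n,w^n)$ takes finitely many values, and each of them can be cut into finitely many $M$-frames, as in the previous proof. Since $s|_n$ is uniform in $\Sigma^n$, a union bound and Proposition~\ref{prop:frames} give
\[
 \sum_{n\ge0}\PP\bigl((U_n,W_n)\text{ is unbalanced}\bigr)<\infty .
\]
So, almost surely, only finitely many pairs $(U_n,W_n)$ are unbalanced.

By Lemma~\ref{lem:lang}(i), $|U_n|\to\infty$. Moreover $|U_{n+1}|\le|W_n|$, because $I_{s_n}(u^{n+1})$ is a prefix of $\Delta^nx$ of length at most $\beta M$. Hence, for each $n_0$, the intervals $\bigl[\,|U_n|,|W_n|\,\bigr]$ with $n\ge n_0$ cover all large integers. It follows that, almost surely, every sufficiently long prefix $v$ of $x$ satisfies $|b(v)|\le\varepsilon$. Letting $\varepsilon$ tend to $0$ along a sequence proves (b).
\end{proof}

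\subsection{The growth exponent over $\{1,2\}$}

A word and its mirror image have opposite biases. Their effects on the lengths of the integrals cancel at first order, and so a bound on the frequencies enters the exponent of $p(N)$ only through its square.

\begin{proposition}\label{prop:exponent}
Over $\{1,2\}$, we have $p(N)=O\bigl(N^{\rho+2\cdot10^{-8}}\bigr)$.
\end{proposition}

\begin{proof}
We use two known facts.
\begin{itemize}
 \item Call $w$ \emph{strong} if $cwd\in\LL$ for all letters $c,d$. Then $p(N+2)-2p(N+1)+p(N)$ is at most the number of strong words of length $N$ \cite{Cas97}.
 \item Every sufficiently long $v\in\LL$ satisfies $\bigl||v|_2/|v|-1/2\bigr|\le e_0:=0.00008$ (\cite{Nil12,Rao12}, in the form quoted in \cite{CH1,CH2}).
\end{itemize}
We also recall the description of strong words from \cite{Wea89}. Since $111,222\notin\LL$, a nonempty strong word $w$ has at least two runs, and its first and last runs have length $1$. Let $v$ be the word of lengths of its inner runs. The four extensions of $w$ show that $v$ is strong. Moreover $|w|=\sigma(v)+2$, and $v$ determines $w$ up to mirror image. The strong words are thus arranged in generations $B_0,B_1,\dots$, where $B_0$ consists of the empty word and each word has at most two children. Each $B_k$ is stable under mirror image, and its words have length at least $2k$.

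Let $t:=\rho-1+2\cdot10^{-8}$. For large $k$, we pair each $v\in B_k$ with $\bar v$ and use the convexity of $y\mapsto y^{-t}$:
\[
 \sum_{w\in B_{k+1}}|w|^{-t}\le\sum_{v\in B_k}\bigl(\sigma(v)^{-t}+\sigma(\bar v)^{-t}\bigr)\le q\sum_{v\in B_k}|v|^{-t},
\]
where $q:=(3/2+e_0)^{-t}+(3/2-e_0)^{-t}$. We have $2\,(3/2)^{-(\rho-1)}=1$, and $t(t+1)(2e_0/3)^2/2<6.59\cdot10^{-9}$. A Taylor expansion gives
\[
 q\le(3/2)^{-2\cdot10^{-8}}\,(1+6.6\cdot10^{-9})\le(1-8.1\cdot10^{-9})(1+6.6\cdot10^{-9})<1 .
\]
Hence $\sum|w|^{-t}$ converges over the nonempty strong words, and there are $O(N^t)$ strong words of length at most $N$. Summing the second differences of $p$ twice gives $p(N)=O(N^{t+1})$.
\end{proof}

\section{Mirror invariance}\label{sec:mirror}

We say that a sequence is \emph{oddly recurrent} if each of its prefixes occurs in it at an odd position. Equivalently, each of its factors occurs at positions of both parities. Such a sequence is recurrent. The link between odd returns and mirror invariance appears, for minimal subshifts, in \cite[Section~2]{MWW2}. We need it for sequences that are only recurrent.

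Let $x=I_c(y)$. An occurrence of a nonempty word $w$ in $y$ at a position $i>0$ produces in $x$ an occurrence of $I_c(w)$ if $i$ is even, and of $I_{\bar c}(w)$ if $i$ is odd. Together with its two neighbouring letters, this factor of $x$ will be called a \emph{flanked integral} of $w$. Conversely, in any occurrence of a flanked integral of $w$ in $x$, the inner runs are complete runs of $x$. Such an occurrence therefore comes from an occurrence of $w$ in $y$ at a positive position, whose parity is determined by the flanked integral.

\begin{lemma}\label{lem:odd}
Let $y\in\Sigma^\NN$ be recurrent and let $x=I_c(y)$. Then $\LL(x)$ is mirror invariant if and only if $y$ is oddly recurrent. In that case, $\LL(x)$ contains both integrals of every factor of $y$.
\end{lemma}

\begin{proof}
If $y$ is oddly recurrent, both integrals of each factor of $y$ occur in $x$, and mirror invariance follows. Conversely, let $w$ be a nonempty prefix of $y$. By recurrence, one of its two flanked integrals occurs in $x$. If $\LL(x)$ is mirror invariant, the other one occurs too. So $w$ occurs in $y$ at an odd position.
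\end{proof}

The next lemma is where mixed parity is used.

\begin{lemma}\label{lem:propagate}
Assume that $\alpha+\beta$ is odd, and let $c,d\in\Sigma$. If $z$ and $y=I_c(z)$ are both oddly recurrent, then so is $I_d(y)$.
\end{lemma}

\begin{proof}
An \emph{$\ell$-return} is a nonempty prefix $W$ of $z$ which is followed, in $z$, by the prefix of length $\ell$ of $z$. If $W$ is an $\ell$-return and $W'$ is a $(|W|+\ell)$-return, then $W'W$ is an $\ell$-return.

Let $H\subset(\ZZ/2\ZZ)^2$ be the set of classes which, for every $\ell$, are of the form $(|W|,\sigma(W))$ for some $\ell$-return $W$. A class that has this form for infinitely many $\ell$ belongs to $H$. The set $H$ is stable under addition, and it contains a class with first coordinate $1$ because $z$ is oddly recurrent. In particular, $H$ is a subgroup.

For each $\ell\ge1$, some flanked integral of the prefix of length $\ell$ of $z$ occurs in $y$. Since $y$ is oddly recurrent, it occurs at positions of both parities. This gives two $\ell$-returns whose lengths have the same parity and whose sums have different parities. Hence $(0,1)\in H$, and $H=(\ZZ/2\ZZ)^2$.

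We can therefore fix $e\in\{0,1\}$ such that, for every $\ell$, there is an $\ell$-return $W$ with
\[
 |W|\equiv\sigma(W)\equiv1,\qquad\sigma\bigl(I_c(W)\bigr)\equiv e\pmod2 .
\]
Since $\sigma(I_c(W))+\sigma(I_{\bar c}(W))=(\alpha+\beta)\,\sigma(W)$ is odd, such a return satisfies $\sigma(I_{\bar c}(W))\equiv e+1$.

Take such an $\ell$-return $W$ and such a $(|W|+\ell)$-return $W'$, and set $V:=W'W$. Then $V$ is an $\ell$-return. The lengths $|V|$ and $|I_c(V)|=\sigma(V)$ are even, whereas
\[
 |I_dI_c(V)|=\sigma\bigl(I_c(W')\bigr)+\sigma\bigl(I_{\bar c}(W)\bigr)
\]
is odd. So the prefix $I_dI_c(z_0\dots z_{\ell-1})$ of $I_d(y)$ occurs in $I_d(y)$ at an odd position. This holds for every $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
The two statements exclude each other. By Theorem~\ref{thm:rec}, all the derivatives of $x$ are almost surely recurrent. Let $O_n$ be the event that $\Delta^nx$ is oddly recurrent. Its probability $\pi$ does not depend on $n$. By Lemma~\ref{lem:odd}, $\pi$ is the probability that $\LL(x)$ is mirror invariant.

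Suppose first that $\PP(O_0\cap O_1)>0$. Since the Bernoulli shift is ergodic, $O_n\cap O_{n+1}$ almost surely occurs for infinitely many $n$. By Lemma~\ref{lem:propagate} and a downward induction, all the events $O_n$ then occur. Both letters occur in every derivative of $x$, so repeated use of Lemma~\ref{lem:odd} shows that $x$ contains every block. By Lemma~\ref{lem:lang}(ii), statement (I) holds.

Suppose now that $\PP(O_0\cap O_1)=0$. Then $\pi\le1/2$. Assume, for a contradiction, that some language has positive probability. Choose a language $\Lambda$ for which $m:=\PP(\LL(x)=\Lambda)$ is maximal. Changing the first letter of the column replaces $x$ by $\bar x$, so the mirror language $\bar\Lambda$ also has probability $m$.

When $\Delta x$ is recurrent, its factors can be read from the flanked integrals in $\LL(x)$. Hence there is a language $\Lambda'$ such that, almost surely, $\LL(x)\in\{\Lambda,\bar\Lambda\}$ implies $\LL(\Delta x)=\Lambda'$. As $\Delta x$ has distribution $\PP$, the maximality of $m$ forces $\Lambda=\bar\Lambda$ and $\PP(\LL(x)=\Lambda')=m$. The same argument, applied to $\Lambda'$, shows that $\Lambda'$ is mirror invariant too. By Lemma~\ref{lem:odd}, $\PP(O_1\cap O_2)\ge m>0$, a contradiction. So (II) holds.
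\end{proof}

In case (I), some recurrent sequence contains all smooth words. Any two smooth words $u$ and $v$ can then be joined into a smooth word $uwv$, which is the Universal Gluing Conjecture of \cite{FF12} (see \cite{MWW2}).

\section{Perspectives}

\subsection{Deciding between the alternatives}

By Lemma~\ref{lem:uniform}(iii), if $\gamma=1$ then the series
\begin{equation}\label{eq:series}
 \sum_{n\ge1}2^{-n}\sum_{s\in\Sigma^n}b\bigl(I_s(\beta)\bigr)^2
\end{equation}
converges. Conversely, if it converges, the identity in the proof of that lemma shows that $\EE\log Z_n(\beta)$ is bounded below, and so $\gamma=1$. The convergence of this explicit series is therefore necessary for the complexity conjecture, and sufficient for Keane's conjecture to hold almost everywhere.

\begin{problem}
Does the series \eqref{eq:series} converge over $\{1,2\}$? Does alternative (I) of Theorem~\ref{thm:mirror} hold over every alphabet of mixed parity?
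\end{problem}

\begin{problem}
Can one prove, without any assumption on $p(N)$, that all patterns have frequencies in almost every smooth sequence over $\{1,2\}$?
\end{problem}

\subsection{Smooth sequences with balanced frequencies}

In \cite{MWW2}, the \emph{weak Keane conjecture} is the statement that some bi-infinite smooth sequence has letter frequencies $1/2$, where frequencies are computed on the windows $[-N,N]$. It is proved there over $\{1,8n\}$ for odd $n$. In this two-sided form, it holds over every alphabet of mixed parity, for a simple reason of symmetry.

\begin{proposition}
If $\alpha+\beta$ is odd, there is a bi-infinite smooth sequence $z$ with $z_{-1-i}=\bar z_i$ for all $i\in\ZZ$.
\end{proposition}

\begin{proof}
Let $o$ be the odd letter. Suppose that $y\in\Sigma^\ZZ$ satisfies $y_0=o$ and $y_{-i}=y_i$ for all $i$. Consider the integral of $y$ in which $y_0$ gives a run of letters $o$ centred at $0$. It has the same two properties. Starting from the constant sequence equal to $o$ and iterating, we obtain such sequences that are differentiable any given number of times. By compactness, there is a smooth one.

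Its mirror image is smooth and symmetric, and its central letter is even. An integral $y'$ of this mirror image has a central run of even length, so that $y'_{-1-i}=y'_i$ after a shift. Let $z$ be an integral of $y'$ in which the run of length $y'_0$ starts at position $0$. The runs of indices $i$ and $-1-i$ of $z$ have equal lengths and different letters.
\end{proof}

This construction gives no information on either half of $z$.

\begin{problem}
Is there a one-sided smooth sequence over $\{1,2\}$ in which both letters have frequency $1/2$?
\end{problem}

By Theorem~\ref{thm:freq}, a negative answer would disprove the complexity conjecture.

\end{document}
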